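# Two Gaussian kicks: an elementary proof of Zhang's theorem on nonlocal kinetic Fokker–Planck equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Zhang proved that a kinetic SDE driven by an anisotropic subordinated Brownian motion has a smooth density with a polynomial short-time bound. We give a short proof that uses neither analysis on Wiener space nor a Norris-type lemma. On a short time interval we freeze all the noise except two Gaussian vectors, and integrate by parts in those. The proof also removes Zhang's restriction to cubic forces, replaces exponential moments by polynomial ones, and gives the optimal on-diagonal exponent.

## 1. The result

### Setting

Let $S$ be an $\mathbb R_+^d$-valued Lévy process with
$$
\mathbb E e^{-\lambda\cdot S_t}=\exp\Big(-t\,\vartheta\cdot\lambda-t\int(1-e^{-\lambda\cdot u})\,\nu_S(du)\Big).
$$
Let $W$ be an independent $d$-dimensional Brownian motion. Write $W_u=(W^1_{u_1},\dots,W^d_{u_d})$ for $u\in\mathbb R_+^d$. The Lévy process $L_t=W_{S_t}$ has the symmetric Lévy measure $\nu_L=\int\mathbb P(W_u\in\cdot)\,\nu_S(du)$.

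Write $z=(x,v)\in\mathbb R^{n_1}\times\mathbb R^{n_2}=\mathbb R^n$. Let $b=(b_1,b_2)$ be a smooth vector field, and let $A$ be an $n\times d$ matrix with range $\{0\}\times\mathbb R^{n_2}$. We study
$$
Z_t=z+\int_0^t b(Z_s)\,ds+AL_t. \tag{1}
$$
The *kinetic case* is $n_1=n_2=d$ and $Aw=(0,w)$. The extra generality does not change the proof.

The generator of (1) is $\mathcal G=b\cdot\nabla+\mathcal L$, where
$$
\mathcal Lf(z)=\frac12\sum_k\vartheta_k\partial_k^2f(z)+\frac12\int\big[f(z+Aw)+f(z-Aw)-2f(z)\big]\,\nu_L(dw).
$$
Here $\partial_k$ is the derivative along the $k$th column of $A$. By symmetry, the second term is the usual principal value integral.

We make four assumptions.

* **(A1)** There are $\theta\in(0,1]$ and $c>0$ such that, for all $k$ and all small $\varepsilon>0$,
$$\vartheta_k+\int_{|u|\le\varepsilon}u_k\,\nu_S(du)\ge c\,\varepsilon^{1-\theta}.$$
* **(A2)** $\int|u|^p\,\nu_S(du)<\infty$ for all $p\ge1$.
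* **(A3)** There is a Lyapunov function $H$, that is, a nonnegative $C^2$ function tending to infinity at infinity, such that
$$
|\nabla_vH|^2\le CH,\qquad|\nabla_v^2H|\le C,\qquad b\cdot\nabla H\le CH,\qquad|\nabla^mb|\le C_m(1+H)^{q_m}
$$
for all $m\ge0$, with arbitrary exponents $q_m$.
* **(A4)** $|u\,\nabla_vb_1(z)|\ge c|u|$ for all $z$ and all row vectors $u\in\mathbb R^{n_1}$.

**Theorem.** *Under (A1)–(A4), equation (1) has a unique global solution, and $Z_t$ has a density $\rho_t(z,y)$ with the following properties.*

1. *It is smooth in $(t,z,y)\in(0,\infty)\times\mathbb R^n\times\mathbb R^n$ and is a Schwartz function of $y$.*
2. *It solves $\partial_t\rho=\mathcal L_y\rho-\operatorname{div}_y(b\rho)$, and $\rho_t(z,\cdot)\to\delta_z$ weakly as $t\downarrow0$.*
3. *Put $\beta=n_1+n/(2\theta)$. There are $C,N$ such that, for all $t\in(0,1]$ and all $z,y$,*
$$
\rho_t(z,y)\le C(1+H(z))^N\,t^{-\beta}\Big(1\wedge\frac{t}{|y-z|^2}\Big)^{1/(n+1)}. \tag{2}
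$$

### Previous results

Zhang's main theorem [1, Theorem 1.3] treats the kinetic case. It gives a smooth density with bounded $y$-derivatives of all orders, the Fokker–Planck equation, and the bound
$$
\rho_t(z,y)\le C_z\,t^{-\beta_1}\big(1\wedge t^{\beta_2}|y-z|^{-\beta_3}\big).
$$
Here $C_z$ is continuous in $z$, and the $\beta_i>0$ are unspecified constants depending only on $d$ and $\theta$. The drift term of the equation is misprinted in the arXiv version of [1] as $+\operatorname{div}_{v'}(b\rho)$. Part 2 above has the correct adjoint.

Besides (A1), (A3) and (A4), Zhang assumes that

* $q_1\le\frac12$;
* $\int_{|u|>1}e^{p|u|}\nu_S(du)<\infty$ for all $p$;
* $\nabla_vb$, $\nabla_v^2b$ and $\nabla_v^3b$ are bounded.

His proof first establishes exponential moment estimates in order to control the Jacobian flow. It then obtains negative moments of the Malliavin matrix from a Norris-type lemma with jumps and an exponential estimate for integrals against $S$. It concludes with Meyer's inequality and the Kusuoka–Stroock density estimate.

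For drifts with bounded derivatives, smooth densities are obtained in [2, 3] under a first-order bracket condition, and in [4, 5, 6] under higher-order conditions. These proofs also use Malliavin calculus, and they do not cover the superlinear drifts of [1]. The papers [7, 8] allow superlinear drifts and prove weaker regularity, such as the strong Feller property. I know of no proof of the full theorem of [1] simpler than the original.

### What is new

The main contribution is the proof. A step in the forcing moves the velocity. A bump, which is the difference of two steps, moves the position. Where the noise oscillates little, both facts follow from Gronwall's inequality. This deterministic calculation replaces the Norris lemma and the negative moment estimates. We differentiate the flow only over times so short that its Jacobian is bounded, so exponential moments are not needed either.

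The theorem contains Zhang's, with
$$
\beta_1=d+\frac d\theta,\qquad\beta_2=\frac1{2d+1},\qquad\beta_3=\frac2{2d+1},
$$
and this $\beta_1$ is optimal (Section 5). His three additional assumptions are replaced by (A2). For example, $b=(v,-\nabla V(x)-v)$ is allowed with $V=|x|^{2k}$ for every $k\ge1$, or with $V=e^{|x|^2}$, whereas [1] stops at quartic potentials. Zhang asked whether the first two additional assumptions can be removed. We remove the first and weaken the second to polynomial moments.

Several ideas are borrowed. Conditioning on the clock $S$ is used in [1, 9], and [1] credits it to Léandre. Working between large jumps appears in [2]. Estimating a characteristic function from a short final time interval is the method of Fournier–Printems [10] and De Marco [11]. Balancing a finite-dimensional integration by parts against an approximation error follows Bally–Clément [12].

We use only Itô's formula, maximal inequalities, basic ODE theory, Fourier inversion, and the fact that a Lévy process has a finite $p$th moment exactly when its Lévy measure does outside the unit ball [13, Theorem 25.3].

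## 2. Two consequences of the Lyapunov condition

Put $U=\sqrt{1+H}$. By (A3), there is an integer $q\ge1$ such that
$$
|\nabla_vU|\le C,\qquad b\cdot\nabla U\le CU,\qquad|b|+|\nabla b|+|\nabla^2b|\le CU^q. \tag{3}
$$
By (A2), $\int|w|^p\nu_L(dw)\le C_p\int|u|^{p/2}\nu_S(du)<\infty$ for $p\ge2$. Thus $L$ is a martingale with moments of all orders, and $\mathbb E|L_t|^2=Ct$. Since $U(z+Aw)\le U(z)+C|w|$, Taylor's formula gives
$$
|\nabla_v^2f|\le U^p\quad\Longrightarrow\quad|\mathcal Lf|\le C_pU^p. \tag{4}
$$

**Lemma 1.** *Equation (1) has a unique global solution, and $\mathbb E\,U(Z_t)^p\le e^{C_pt}U(z)^p$ for all $p\ge1$.*

*Proof.* For each path of $L$, equation (1) is a locally Lipschitz ODE for $Z-AL$. It therefore has a unique solution up to explosion. By (A3), $|\nabla_v^2U^p|\le C_pU^p$, so (3) and (4) give $\mathcal GU^p\le C_pU^p$.

Let $\tau_j$ be the first time that $U(Z)\ge j$. By Itô's formula, $e^{-C_pt}U(Z_t)^p$ stopped at $\tau_j$ is a nonnegative local supermartingale, hence a supermartingale. So $\mathbb P(\tau_j\le t)\le e^{C_pt}U(z)^pj^{-p}\to0$, and there is no explosion. Fatou's lemma gives the estimate. ∎

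It follows from (1) and (3) that all moments of $Z_t$ are locally bounded in $(t,z)$, and that
$$
\mathbb E|Z_t-z|^2\le CU(z)^{2q}\,t\qquad(t\le1). \tag{5}
$$
Write $P_tf(z)=\mathbb Ef(Z_t)$. By uniqueness and continuous dependence for the ODE, $P_t$ is a Markov semigroup preserving the space $C_b$ of bounded continuous functions.

Assumption (A3) gives no explicit bound on $\nabla_xH$. The next lemma is a substitute. Put $a=2q(q+1)$.

**Lemma 2.** *If $R$ is large and $U(x,v)\le R$, then $U\le R^{q+1}$ on the box*
$$
\{(x',v'):\ |x'-x|\le R^{-a},\ |v'-v|\le R\}.
$$

*Proof.* We steer $x$ to $x'$ by controlling the velocity. Let $\tau=R^{-a}$ and $x_s=x+sb_1(x,v)+s^2w$, with $w$ chosen so that $x_\tau=x'$. Then $\tau|w|\le1+|b_1(x,v)|\le CR^q$.

By (A4), the matrix $J=\nabla_vb_1$ has the smooth bounded right inverse $B=J^*(JJ^*)^{-1}$. With $z_s=(x_s,v_s)$, solve
$$
\dot v_s=B(z_s)\big(\ddot x_s-\nabla_xb_1(z_s)\dot x_s\big),\qquad v_0=v.
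$$
Then $\frac d{ds}b_1(z_s)=\ddot x_s$, so $b_1(z_s)=\dot x_s$. Hence, by (3),
$$
|\dot v_s|\le C(|w|+U^{2q}),\qquad\frac d{ds}U(z_s)=b\cdot\nabla U+(\dot v_s-b_2)\cdot\nabla_vU\le C(|w|+U^{2q}).
$$
As long as $s\le\tau$ and $U\le R^{q+1}$ along the path, we have $\tau U^{2q}\le1$, and integration gives $U(z_s)+|v_s-v|\le CR^q$. For large $R$ the path therefore never reaches the level $R^{q+1}$, and it exists up to time $\tau$. Finally,
$$U(x',v')\le U(z_\tau)+C|v'-v_\tau|\le CR^q\le R^{q+1}.\qquad∎$$

## 3. The short-time estimate

We treat frequencies $\xi=(\xi_x,\xi_v)$ and gradients of scalar functions as row vectors. Set
$$
e_\xi(y)=e^{i\xi y},\qquad\Gamma_t=t^{1/(2\theta)}\operatorname{diag}(tI_{n_1},I_{n_2}),
$$
so that $\det\Gamma_t=t^\beta$. Fix $T\ge1$. Constants below may depend on $T$, but not on $t$, $R$, $z$, $\xi$ or the noise.

**Proposition 3.** *There is $R_0\ge2$ with the following property. For each $t\in(0,T]$ and each integer $R\ge R_0$, there are a time $h\in(0,t]$ and an operator $Q$ such that, on $\{U<R\}$, for all $m\ge1$ and $f\in C_b$:*

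* (a) $|P_hf-Qf|\le C_mR^{-m}\|f\|_\infty$;
* (b) $|Qe_\xi|\le R^{c_m}|\xi\Gamma_t|^{-m}$;
* (c) *if $t\ge1/T$, then $Qf$ is smooth and* $|\nabla^mQf|\le R^{c_m}\|f\|_\infty$.

The sizes of the exponents $c_m\ge1$ will not matter. Part (c) is needed only for smoothness in the starting point.

*Proof.* Set
$$
K=R^{a+1},\qquad\delta=tK^{-6},\qquad h=3K\delta,\qquad\sigma=(\delta/K)^{1/(2\theta)}.
$$
Then $h=3tK^{-5}$ and $\sigma=O(K^{-7/2})$, so $\sigma R=o(K^{-2})$. For large $R$, we have $|b|+|\nabla b|+|\nabla^2b|\le K$ on each box of Lemma 2. Call an event *negligible* if its probability is $O(R^{-m})$ for every $m$.

**Step 1. A good block.** Divide $[0,h]$ into $K$ blocks of length $3\delta$. Call a block *good* if

* the increment of $S$ over the block has norm at most $K\delta$, and
* each $S^k$ increases by at least $\sigma^2$ on the first third of the block, and again on the last third.

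The first condition fails with probability $O(1/K)$, by Markov's inequality. For the second, (A1) and the inequality $1-e^{-r}\ge r/2$ on $[0,1]$ give
$$
\mathbb P(S^k_\delta<\sigma^2)\le e\,\mathbb Ee^{-S^k_\delta/\sigma^2}\le e^{1-c\delta\sigma^{-2\theta}}=e^{1-cK}.
$$
So the blocks are good independently, each with probability at least $\frac12$. Outside a negligible event there is a good block. Let $[s_1,s_1+3\delta]$ be the first one, and put $s_2=s_1+2\delta$. This choice depends only on $S$.

**Step 2. Two Gaussian kicks.** Condition on $S$. For $j=1,2$ and $k\le d$, let $I^j_k=[S^k_{s_j},S^k_{s_j}+\sigma^2]$, and let $\sigma\zeta^j_k$ be the increment of $W^k$ over $I^j_k$. The intervals $I^1_k$ and $I^2_k$ do not overlap, so $\zeta=(\zeta^1,\zeta^2)$ is a standard Gaussian vector in $\mathbb R^{2d}$.

Define the diagonal matrices
$$
\psi^j_s=\operatorname{diag}\big(\sigma^{-2}\,|I^j_k\cap[0,S^k_s]|\big)_{k\le d}.
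$$
Each diagonal entry is nondecreasing in $s$, equals $0$ for $s\le s_j$, and equals $1$ for $s\ge s_j+\delta$. Define $\tilde L$ by
$$
L_s=\tilde L_s+\sigma(\psi^1_s\zeta^1+\psi^2_s\zeta^2).
$$
Given $S$, the covariance matrix of $L_s$ and $\zeta^j$ is $\sigma\psi^j_s$. Thus $\tilde L$ and $\zeta$ are jointly Gaussian and uncorrelated, and so $\zeta$ is still standard Gaussian given $(S,\tilde L)$.

Let $\Omega$ be the event that a good block exists and
$$
\sup_{s\le h}|A\tilde L_s|\le R/2,\qquad\sup_{s_1\le s\le s_1+3\delta}|\tilde L_s-\tilde L_{s_1}|\le K^{-2}. \tag{6}
$$
This event depends only on $(S,\tilde L)$, and its complement is negligible. Indeed, $\{|\zeta|>R\}$ is negligible, and outside it $|L-\tilde L|=o(K^{-2})$. So it suffices to check (6) for $L$, with both bounds halved. The first bound fails with negligible probability by Doob's inequality. For the second, each Brownian coordinate runs for a time at most $K\delta\le TK^{-5}$ during the block. Given $S$, the probability of failure is therefore at most $Ce^{-cK}$.

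Fix a smooth $\chi:\mathbb R^{2d}\to[0,1]$ with $\chi=1$ on $\{|g|\le1\}$ and $\chi=0$ on $\{|g|\ge2\}$. Define
$$
Qf(z)=\mathbb E\big[\mathbf 1_\Omega\,\chi(\zeta/R)\,f(Z_h)\big].
$$
Then (a) holds. The rest of the proof is deterministic.

**Step 3. The endpoint map.** Freeze $(S,\tilde L)$ in $\Omega$. For $U(z)<R$ and $|g|<3R$, solve
$$
z_s=z+\int_0^sb(z_r)\,dr+A\tilde L_s+\sigma A(\psi^1_sg^1+\psi^2_sg^2),\qquad s\le h.
$$
The forcing acts only on $v$ and has size at most $R/2+1$. In the box of Lemma 2 centred at $z$, the drift contributes at most $hK=o(R^{-a})$. So the solution exists on $[0,h]$, stays in the box, and is smooth in $(z,g)$. Put $F(z,g)=z_h$. By Step 2,
$$
Qf(z)=\mathbb E\Big[\mathbf 1_\Omega\int f(F(z,g))\,\alpha_0(g)\,dg\Big],\qquad\alpha_0(g)=(2\pi)^{-d}e^{-|g|^2/2}\chi(g/R). \tag{7}
$$

Call a function of $(z,g)$ *tame* if, for each $m\ge0$, its derivatives of order $m$ are bounded by a power of $R$, with exponent independent of $R$, $t$, $s$ and the frozen noise. Sums, products and derivatives of tame functions are tame, and $\alpha_0$ is tame.

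Each derivative of $z_s$ in $(z,g)$ solves a linear integral equation with coefficient $\nabla b(z_r)$. Its Gronwall factor is at most $e^{hK}\le e$. The source term is bounded for first derivatives. For higher ones, it is the time integral of a polynomial in lower derivatives and in the $\nabla^jb(z_r)$. By (A3) and induction, $\nabla_{z,g}z_s$ and $\nabla b(z_s)$ are tame.

Moreover, $\nabla_gF=\sigma Y$, where $Y=(Y_h[\psi^1],Y_h[\psi^2])$ and
$$
Y_s[\psi]=A\psi_s+\int_0^s\nabla b(z_r)\,Y_r[\psi]\,dr. \tag{8}
$$
The same induction shows that $Y_s[\psi^j]$ is tame. The $x$-rows of $A$ vanish and $h\le t$, so by (8) the $x$-rows of $Y/t$ are tame as well. Hence the $n\times2d$ matrix
$$
M:=\Gamma_t^{-1}\nabla_gF=K^{-7/(2\theta)}\operatorname{diag}(t^{-1}I_{n_1},I_{n_2})\,Y
$$
is tame.

**Step 4. A step and a bump.** Gronwall's inequality in (8) gives
$$
\sup_{s\le h}|Y_s[\psi]-A\psi_s|\le CK\int_0^h|\psi_r|\,dr. \tag{9}
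$$
For the *step* $\psi^2$, this yields $Y_h[\psi^2]=A+O(Kh)$. Since $|\xi A|\ge c|\xi_v|$, we get
$$
|\xi_v|\le C|\xi Y|+CKh|\xi|. \tag{10}
$$

The *bump* $\psi=\psi^1-\psi^2$ vanishes outside the good block, has diagonal entries in $[0,1]$, and equals $I$ on the middle third. Thus $\psi_h=0$ and $\int_0^h\psi_r\,dr=\delta\Lambda$, where $\Lambda$ is diagonal with entries in $[1,3]$. On the block, (6) gives $|z_r-z_{s_1}|\le CK^{-2}$, so $|\nabla b(z_r)-\nabla b(z_{s_1})|\le C/K$. By (8) and (9),
$$
Y_h[\psi^1]-Y_h[\psi^2]=\int_0^h\nabla b(z_r)A\psi_r\,dr+O(hK^2\delta)=\delta\big(\nabla b(z_{s_1})A\Lambda+O(1/K)\big).
$$
By (A4),
$$
|\xi\nabla b(z_{s_1})A\Lambda|\ge c\,|\xi_x\nabla_vb_1+\xi_v\nabla_vb_2|\ge c'|\xi_x|-CK|\xi_v|.
$$
Therefore
$$
|\xi_x|\le C\big(\delta^{-1}|\xi Y|+K|\xi_v|+K^{-1}|\xi|\big). \tag{11}
$$

Insert (10) into (11) and add the two inequalities. Since $K\le\delta^{-1}$ and $K^2h\le K^{-1}$ for large $R$, we obtain $|\xi|\le C\delta^{-1}|\xi Y|+CK^{-1}|\xi|$. The last term can be absorbed, so $|\xi|\le C\delta^{-1}|\xi Y|$. Using (10) once more,
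$$
t|\xi_x|+|\xi_v|\le CK^6|\xi Y|.
$$
For $\eta=(t\xi_x,\xi_v)$ we have $\eta M=K^{-7/(2\theta)}\xi Y$. Hence $|\eta M|\ge R^{-C}|\eta|$ for every $\eta$. By Cramer's rule, the right inverse $M^+=M^*(MM^*)^{-1}$ is tame.

**Step 5. Integration by parts in $\mathbb R^{2d}$.** For smooth $f$, put $Df=(\nabla f)\Gamma_t$. The chain rule gives $(Df)(F)=\nabla_g(f\circ F)\,M^+$. Let $M^+_j$ be the $j$th column of $M^+$. For any tame amplitude $\alpha$ supported in $\{|g|\le2R\}$,
$$
\int(D_jf)(F)\,\alpha\,dg=-\int f(F)\,\operatorname{div}_g(\alpha M^+_j)\,dg. \tag{12}
$$
The new amplitude is again tame and supported in that ball, whose volume is $CR^{2d}$.

Now $D_je_\xi=i(\xi\Gamma_t)_je_\xi$. Choose $j$ with $|(\xi\Gamma_t)_j|$ maximal, and apply (12) $m$ times in (7). This proves (b).

For (c), note that
$$
\partial_{z_l}\int f(F)\,\alpha\,dg=\int f(F)\,\partial_{z_l}\alpha\,dg+\int(Df)(F)\,\big(\Gamma_t^{-1}\partial_{z_l}F\big)\,\alpha\,dg.
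$$
If $t\ge1/T$, then $\Gamma_t^{-1}\partial_{z_l}F$ is tame. By (12), the right side is again of the form $\int f(F)\alpha'\,dg$ with $\alpha'$ tame. Iterating proves (c) for smooth $f$. Since $F$ takes values in the compact set $\{U\le R^{q+1}\}$, mollification extends (c) to $f\in C_b$. ∎

## 4. Proof of the theorem

### Decay of the characteristic function

Let $\varphi(t,z,\xi)=P_te_\xi(z)$ and $\lambda=|\xi\Gamma_t|$, where $t\le T$. By the Markov property, $\varphi=\mathbb E[(P_he_\xi)(Z_{t-h})]$. Lemma 1 gives $\mathbb P(U(Z_{t-h})\ge R)\le C_NU(z)^NR^{-N}$. So (a) and (b) give, for all $m$ and $N$,
$$
|\varphi|\le C_NU(z)^NR^{-N}+R^{c_{m+1}}\lambda^{-m-1}.
$$
For large $\lambda$, take $R=\lfloor\lambda^{1/c_{m+1}}\rfloor$ and $N=N_m=\lceil mc_{m+1}\rceil$. For bounded $\lambda$, use $|\varphi|\le1$. We obtain
$$
|\varphi(t,z,\xi)|\le C_mU(z)^{N_m}\,(1+|\xi\Gamma_t|)^{-m}\qquad\text{for every }m. \tag{13}
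$$
Hence $Z_t$ has the density
$$
\rho_t(z,y)=(2\pi)^{-n}\int e^{-i\xi y}\varphi(t,z,\xi)\,d\xi,
$$
and all its $y$-derivatives are bounded. Since $T$ is arbitrary, this holds for every $t>0$.

### The pointwise bound

Let $t\le1$, and let $C_z$ denote quantities of the form $CU(z)^N$. The random vector $\Gamma_t^{-1}(Z_t-y)$ has density $f(w)=t^\beta\rho_t(z,y+\Gamma_tw)$. By (13) with $m=n+2$, we have $|f|+|\nabla f|\le C_z$. This proves (2) when $|y-z|\le2\sqrt t$.

Otherwise put $r=(t/|y-z|^2)^{1/(n+1)}<1$. Compare $f(0)$ with the mean of $f$ on $\{|w|\le r\}$. Since $\|\Gamma_t\|\le\sqrt t$, estimate (5) gives
$$
\begin{aligned}
t^\beta\rho_t(z,y)=f(0)&\le C_zr+Cr^{-n}\,\mathbb P\big(|Z_t-y|\le\sqrt t\big)\\
&\le C_zr+Cr^{-n}\,\mathbb P\big(|Z_t-z|\ge|y-z|/2\big)\le C_zr.
\end{aligned}
$$
This proves part 3.

### Smoothness in all variables

We use the elementary interpolation inequality
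$$
|\nabla^kf(p)|\le C_k\Big(\varepsilon^{-k}\sup_{B(p,\varepsilon)}|f|+\varepsilon\sup_{B(p,\varepsilon)}|\nabla^{k+1}f|\Big). \tag{14}
$$
It follows from Taylor's formula and the equivalence of norms on polynomials of degree at most $k$.

We claim that $\nabla_\xi^k\varphi$, $\partial_t^k\varphi$ and $\nabla_z^k\varphi$ exist and grow at most polynomially in $\xi$, locally uniformly in $(t,z)\in(0,\infty)\times\mathbb R^n$.

* *In $\xi$.* The derivatives are bounded by moments of $Z_t$.

* *In $t$.* If $f$ and each of its derivatives are bounded by powers of $U$, then Itô's formula gives
$$
P_tf=f+\int_0^tP_s\mathcal Gf\,ds. \tag{15}
$$
The martingale term is square integrable by Lemma 1. By (4) and induction, $\mathcal G^ke_\xi$ and each of its derivatives are bounded by powers of $(2+|\xi|)U$. Thus $\partial_t^k\varphi=P_t\mathcal G^ke_\xi$, and Lemma 1 gives the claim.

* *In $z$.* Put $u_R=Q(P_{t-h}e_\xi)$, where $Q$ and $h$ correspond to $(t,R)$. By (a), $u_R\to\varphi$ and $u_{R+1}-u_R=O(R^{-m})$ for every $m$. Apply (14) with $\varepsilon=R^{-c_{k+1}-2}$ and use (c). This gives $\nabla^k(u_{R+1}-u_R)=O(R^{-2})$ on bounded sets, uniformly in $\xi$. Summing over $R$ shows that $\nabla_z^k\varphi$ exists and is bounded in $\xi$.

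Now apply (14) to $\varphi$ in each of the three variables, with $\varepsilon=|\xi|^{-N}$ and $N$ arbitrarily large. By (13) and the claim, all of $\nabla_\xi^k\varphi$, $\partial_t^k\varphi$ and $\nabla_z^k\varphi$ decay faster than every power of $|\xi|$.

In particular, $\varphi(t,z,\cdot)$ is a Schwartz function, and hence so is $\rho_t(z,\cdot)$. Also, $\partial_t^k\rho$, $\nabla_z^k\rho$ and $\nabla_y^k\rho$ exist and are locally bounded for every $k$. Multiply $\rho$ by a smooth compactly supported cutoff in $(t,z,y)$. The Fourier transform of the product decays rapidly in each dual variable, uniformly in the others, and therefore decays rapidly. So $\rho$ is jointly smooth. This proves part 1.

### The equation

Differentiate (15) in $t$ for $f\in C_c^\infty$. Since $\mathcal L$ is symmetric on Schwartz functions,
$$
\int f\,\partial_t\rho\,dy=\int(\mathcal Gf)\,\rho\,dy=\int f\,\big(\mathcal L\rho-\operatorname{div}(b\rho)\big)\,dy.
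$$
All terms are continuous in $y$, so the equation holds pointwise. The initial condition follows from (5). This proves part 2. ∎

## 5. Complements

**Optimality.** In the kinetic case take $b=(v,0)$, $H=|x|^2+|v|^2$ and $z=0$. Then $Z_t=(\int_0^tL_s\,ds,\,L_t)$. If $\theta=1$, let $S^k_t=t$. If $\theta<1$, let the $S^k$ be independent driftless subordinators with Lévy measure $u^{-1-\theta}\mathbf 1_{u<1}\,du$; each is dominated by a $\theta$-stable subordinator.

In both cases (A1)–(A4) hold and the family $t^{-1/\theta}S_t$, $t\le1$, is tight. Hence $t^{-1/(2\theta)}\sup_{s\le t}|L_s|$ and $\Gamma_t^{-1}Z_t$ are tight. It follows that $\sup_y\rho_t(0,y)\ge ct^{-\beta}$, so $\beta$ cannot be lowered.

For the same drift and any $S$, a Schwartz density forces $L_t$, and hence $S_t$, to have all moments. So (A2) is necessary for the Schwartz property in part 1.

**Bounded drifts.** Suppose $b\in C_b^\infty$. For the process started at $z$, take $H=1+|\cdot-z|^2$. The constants in (A3) are then independent of $z$, and $H(z)=1$. So (2) holds with a constant independent of $z$, as in [1].

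**Zhang's general form.** Theorem 5.2 of [1] allows any constant matrix $A$ with $|\xi A|^2+|\xi\nabla b\,A|^2\ge c|\xi|^2$. Choose orthonormal coordinates in which the range of $A$ is the $v$-space. Taking $\xi=(u,0)$ gives (A4).

That theorem also assumes only the upper bounds $\partial_k^2H\le C$ in place of $|\nabla_v^2H|\le C$. We used the Hessian bound only to obtain $\mathcal LU^p\le C_pU^p$ in Lemma 1, and the upper bounds suffice for this. They give $\partial_k^2U^p\le C_pU^p$. Itô's formula for $r\mapsto U^p(z+AW_{ru})$ on $[0,1]$, with localization and Fatou's lemma, then yields
$$
\mathbb E\,U^p(z+AW_u)-U^p(z)\le C_p|u|(1+|u|)^{p/2}\,U^p(z).
$$
Integrating against $\nu_S(du)$ bounds the jump part of $\mathcal LU^p$. Thus the proof also gives [1, Theorem 5.2].

## References

[1] X. Zhang, *Fundamental solution of kinetic Fokker–Planck operator with anisotropic nonlocal dissipativity*, SIAM J. Math. Anal. 46 (2014), 2254–2280. Statements and numbering refer to arXiv:1301.0147.

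[2] X. Zhang, *Densities for SDEs driven by degenerate α-stable processes*, arXiv:1207.3565.

[3] Y. Song and X. Zhang, *Regularity of density for SDEs driven by degenerate Lévy noises*, arXiv:1401.4624.

[4] X. Zhang, *Nonlocal Hörmander's hypoellipticity theorem*, arXiv:1306.5016.

[5] X. Zhang, *Fundamental solutions of nonlocal Hörmander's operators II*, Ann. Probab. 45 (2017), 1799–1841.

[6] Z. Hao, X. Peng and X. Zhang, *Hörmander's hypoelliptic theorem for nonlocal operators*, arXiv:1901.06621.

[7] Z. Dong, X. Peng, Y. Song and X. Zhang, *Strong Feller properties for degenerate SDEs with jumps*, arXiv:1312.7380.

[8] T. Batisse, A. Guillin, B. Nectoux and L. Wu, *On some topological and spectral properties of kinetic Langevin processes driven by Lévy noises*, arXiv:2604.05598.

[9] S. Kusuoka, *Malliavin calculus for stochastic differential equations driven by subordinated Brownian motions*, Kyoto J. Math. 50 (2010).

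[10] N. Fournier and J. Printems, *Absolute continuity for some one-dimensional processes*, Bernoulli 16 (2010).

[11] S. De Marco, *Smoothness and asymptotic estimates of densities for SDEs with locally smooth coefficients and applications to square root-type diffusions*, arXiv:1108.4558.

[12] V. Bally and E. Clément, *Integration by parts formula and applications to equations with jumps*, arXiv:0911.3017.

[13] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
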